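\documentclass[11pt]{amsart}
\usepackage[a4paper, margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\wt}[1]{\widetilde{#1}}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Squares of loops and the co-Hopfian property]{Squares of loops and the co-Hopfian property for big mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aramayona, Leininger and McLeay found two infinite-type surfaces without boundary whose mapping class groups admit continuous, injective, non-surjective endomorphisms. These endomorphisms take a Dehn twist to an element of infinite support, and a partial pseudo-Anosov to a multitwist. We give a short proof of their theorem, based on the lifts of three explicit loops to a mod-2 homology cover. It needs neither the rigidity of big mapping class groups, nor Stallings' theorem on ends, nor Kra's theorem on point pushing.
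\end{abstract}

\maketitle

\section{Introduction and main result}

The surfaces in this note are connected, oriented and second countable, and only subsurfaces are allowed to have boundary. A surface is of \emph{finite} or \emph{infinite type} according to whether or not its fundamental group is finitely generated. We write $\Map(S)$ for the group of isotopy classes of orientation-preserving homeomorphisms of $S$, with the quotient of the compact-open topology. This group is called \emph{big} when $S$ has infinite type.

\subsection{The co-Hopfian property}
A group is \emph{co-Hopfian} if it is not isomorphic to a proper subgroup of itself. Ivanov--McCarthy \cite{IM} established this property for the mapping class groups of most finite-type surfaces. Aramayona--Leininger--McLeay \cite[Theorem 1]{ALM} showed that it can fail in infinite type, even without boundary, and our purpose is to give a simpler proof of their result. In the statement, the \emph{Loch Ness Monster} is the one-ended surface of infinite genus.

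\begin{main}\label{thm:main}
Suppose that $S$ is obtained by deleting one point from the Loch Ness Monster, or from the complement of a Cantor set in the torus. Then $\Map(S)$ has an endomorphism $\phi$ with the following properties.
\begin{enumerate}
\item It is continuous and injective, and its image is a proper subgroup.
\item For some Dehn twist $t$, no finite-type subsurface supports $\phi(t)$. For the Loch Ness Monster, the same is true of $\phi(t)^n$ for every $n\neq 0$.
\item It takes some partial pseudo-Anosov to a multitwist.
\end{enumerate}
\end{main}

\subsection{Earlier work}
The endomorphism we use is the one from \cite{ALM}, which goes back to constructions of Ivanov--McCarthy \cite{IM} and Aramayona--Leininger--Souto \cite{ALS}. One fills in the puncture, lifts to a cover homeomorphic to the base, and punctures the cover at one point. The work lies in verifying its properties, and for this \cite{ALM} relies on three substantial inputs. Non-surjectivity is deduced from the theorem of Bavard--Dowdall--Rafi \cite{BDR} that isomorphisms of big mapping class groups come from homeomorphisms. Part (3) uses Kra's theorem \cite{Kra}. The cover of the Loch Ness Monster is identified by means of Stallings' theorem and actions on trees.

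Some of these steps have other treatments. The homeomorphism type of the cover also follows from results of Atarihuana et al.\ \cite{AGHQR}. Biringer et al.\ \cite{BCC} determine the mod-$n$ homology covers of all infinite-type surfaces, using commutativity of the deck group to reroute paths away from a compact set. Colin et al.\ \cite{CHJMQ} approach injectivity through Birman--Hilden theory.

\subsection{The argument}
Take two simple loops $x,y$ that cross once, at the filled-in puncture. In the cover, the words $x^2$, $y^2$ and $xyxy^{-1}$ lift to simple loops, and the first two lifts again cross once. This leads to the following replacements for the three inputs above.
\begin{itemize}
\item Lifted homeomorphisms take squares to squares, while a twist of the cover takes $y^2$ to the non-square $x^2y^2$. So $\phi$ is not onto.
\item Conjugation by $xyxy^{-1}$ is induced downstairs by opposite twists about two intersecting curves, and upstairs by opposite twists about two disjoint curves. This is part (3).
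\item Cut the Loch Ness Monster along a separating curve. In the cover, every piece over one side meets every piece over the other. This forces the cover to have one end.
\end{itemize}
Apart from basic surface topology, we use only the classification of surfaces, the fact that homotopic homeomorphisms are isotopic, and Thurston's two-twist construction.

Several ideas are borrowed. Injectivity via uniqueness of roots comes from \cite{ALS}, as does the use of a non-simple loop with a simple lift. Point pushes that are products of two twists were studied by Zhang \cite{Zhang}. As in \cite{BCC}, one-endedness rests on the deck group being abelian, and as in \cite{ALM}, part (2) for the torus is detected by the action on ends.

\medskip
\noindent{\bf Plan of the paper.} Section \ref{sec:prelim} collects standard facts. Section \ref{sec:lift} treats what is common to the two surfaces. The proof is completed for the torus in Section \ref{sec:torus}, and for the Loch Ness Monster in Section \ref{sec:monster}.

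\section{Preliminaries}\label{sec:prelim}

\subsection{Surfaces}
By the classification of surfaces \cite{Richards}, a surface is determined up to homeomorphism by its genus together with the pair formed by its space of ends and the subspace of non-planar ends. A \emph{puncture} is an isolated planar end. Subsurfaces are closed subsets with compact boundary, so every end of a finite-type subsurface is a puncture of the ambient surface.

\subsection{Mapping class group}\label{sec:mcg}
Let $\Sigma$ be a surface with non-abelian free fundamental group, and let $z\in\Sigma$. Write $\Homeo^+(\Sigma,z)$ for the group of orientation-preserving homeomorphisms fixing $z$, and $\Map(\Sigma,z)$ for its quotient by isotopy relative to $z$. Curves and Dehn twists are taken in $\Sigma\sm\{z\}$.

If $\Sigma$ has no punctures, the usual passage between a puncture and a marked point identifies $\Map(\Sigma\sm\{z\})$ with $\Map(\Sigma,z)$ as topological groups. A class supported on a finite-type subsurface of $\Sigma\sm\{z\}$ is then represented by a compactly supported homeomorphism of $\Sigma$.

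The Baer--Epstein theorem says that homotopic homeomorphisms of such a surface $\Sigma$ are isotopic; see \cite{Epstein} or \cite{CC}. We recall how the based version follows.

\begin{lem}\label{lem:faithful}
The homomorphism $\Map(\Sigma,z)\to\Aut(\pi_1(\Sigma,z))$, $g\mapsto g_*$, is injective.
\end{lem}

\begin{proof}
Let $g$ be a homeomorphism fixing $z$ with $g_*=\mathrm{id}$. As $\Sigma$ is aspherical, $g$ is homotopic, hence isotopic, to the identity. The loop traced by $z$ during the isotopy is central in $\pi_1(\Sigma,z)$, and so is null-homotopic. Evaluation at $z$ is a fibre bundle $\Homeo^+(\Sigma)\to\Sigma$ (see \cite[Section 4.2]{FM}), and lifting the null-homotopy deforms the isotopy into one that fixes $z$.
\end{proof}

\subsection{Loops and twists}\label{sec:twists}
We denote the Dehn twist about a curve $a$ by $t_a$. A \emph{multitwist} is a product of powers of twists about disjoint curves. A \emph{partial pseudo-Anosov} is a class supported on an essential finite-type subsurface, on which it is pseudo-Anosov.

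\begin{thm}[Thurston \cite{Thurston}; see {\cite[Theorem 14.1]{FM}}]\label{thm:thurston}
If two curves $a,b$ have geometric intersection number $i(a,b)>0$, then $t_at_b^{-1}$ is pseudo-Anosov on the subsurface filled by $a$ and $b$.
\end{thm}

Loops are concatenated from left to right, and $c_u$ denotes the inner automorphism $v\mapsto uvu^{-1}$. Let $u$ be a simple loop based at $z$ that is not null-homotopic, and let $u',u''$ be the boundary curves of an annular neighborhood of $u$. If these are suitably ordered, then the \emph{point push} $P_u=t_{u'}t_{u''}^{-1}$ satisfies
\begin{equation}\label{eq:push}
(P_u)_*=c_u;
\end{equation}
see \cite[Section 4.2]{FM}.

Call $(x,y)$ a \emph{dual pair} if $x$ and $y$ are simple loops based at $z$ that meet only at $z$, where they cross.

\begin{lem}\label{lem:dual}
Let $(x,y)$ be a dual pair in $\Sigma$.
\begin{enumerate}
\item The loops $x,y$ freely generate a retract of $\pi_1(\Sigma,z)$.
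\item There is a curve $a$ such that one of $t_a^{\pm1}$ acts by $x\mapsto x$, $y\mapsto xy$. The sign changes if the orientation of $x$ is reversed.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A regular neighborhood $X$ of $x\cup y$ is a one-holed torus, and $\pi_1(X,z)$ is free on $x,y$. The subsurface $\Sigma\sm\inte X$ is connected and non-compact, so it contains a proper ray issuing from $\partial X$. Intersection with this ray defines a map $\Sigma\sm\inte X\to\partial X$ of degree one on $\partial X$, which we may take to be the identity there. Thus $\Sigma$ retracts onto $X$.

(2) Obtain $a$ by pushing $x$ off itself, to the side into which $y$ departs. Then $a$ misses $x$, and meets $y$ once, just after its starting point.
\end{proof}

\section{Lifting to the mod-2 homology cover}

\subsection{The homomorphism}\label{sec:lift}
We handle both surfaces at once. Either let $M$ be the torus and $C\subset M$ a Cantor set, or let $M$ be the Loch Ness Monster and $C=\emptyset$. Put $\Sigma=M\sm C$ and pick $z\in\Sigma$, so that $S=\Sigma\sm\{z\}$. The group $F=\pi_1(\Sigma,z)$ is free, and every homeomorphism of $\Sigma$ extends uniquely to $M$.

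Fix a dual pair $(x,y)$ in $\Sigma$. By Lemma \ref{lem:dual}, after reversing $x$ if necessary, there is a Dehn twist $t=t_a$ with
\begin{equation}\label{eq:t}
t_*(x)=x,\qquad t_*(y)=xy.
\end{equation}

Let $G=H_1(M;\ZZ/2)$, and let $p\colon\wt M\to M$ be the cover defined by the natural map $\pi_1(M,z)\to G$, with deck group $G$. Set $\wt\Sigma=p^{-1}(\Sigma)$, which is connected, and choose $\tilde z\in p^{-1}(z)$. We use $p_*$ to identify $\pi_1(\wt\Sigma,\tilde z)$ with
\[H=\ker(F\to G).\]
Note that $H$ contains the square of every element of $F$.

The subgroup defining $p$ is characteristic, so each $g\in\Homeo^+(\Sigma,z)$, extended to $M$, has a unique lift $\tilde g$ fixing $\tilde z$. This lift preserves $\wt\Sigma$. Isotopies lift too, and hence $g\mapsto\tilde g$ defines a homomorphism
\[\phi\colon\Map(\Sigma,z)\to\Map(\wt\Sigma,\tilde z),\qquad\text{with}\quad \phi(g)_*=g_*|_H.\]

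\begin{lem}\label{lem:lifts}
The lifts of $x^2$ and $y^2$ at $\tilde z$ form a dual pair, and the lift of $w=xyxy^{-1}$ at $\tilde z$ is a simple loop.
\end{lem}

\begin{proof}
Label the vertices $p^{-1}(z)$ of the graph $p^{-1}(x\cup y)$ by $G$, giving $\tilde z$ the label $0$. The classes $\bar x,\bar y\in G$ of $x,y$ are linearly independent, since their intersection number is one. The three lifts are the edge paths
\[0\to\bar x\to0,\qquad 0\to\bar y\to0,\qquad 0\to\bar x\to\bar x+\bar y\to\bar y\to0,\]
and each is an embedded cycle. The first two meet only at $\tilde z$, where they cross because $x$ and $y$ cross at $z$.
\end{proof}

\begin{prop}\label{prop:phi}
The homomorphism $\phi$ is continuous and injective, is not surjective, and takes a partial pseudo-Anosov to a multitwist.
\end{prop}

\begin{proof}
\noindent{\em Continuity.} Lift a Riemannian metric from $\Sigma$ to $\wt\Sigma$, and let $K\subset\wt\Sigma$ be a compact connected set containing $\tilde z$. If $g\in\Homeo^+(\Sigma,z)$ is close enough to the identity on $p(K)$, then short geodesics give a homotopy from $p|_K$ to $g\circ p|_K$ that is stationary at $\tilde z$. Its lift starting at the inclusion of $K$ ends at $\tilde g|_K$, by uniqueness of lifts. So $\tilde g$ is just as close to the identity on $K$. Thus $g\mapsto\tilde g$ is continuous, and so is $\phi$.

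\smallskip
\noindent{\em Injectivity.} If $\phi(g)=1$, then $g_*(u)^2=g_*(u^2)=u^2$ for all $u\in F$. Square roots in a free group are unique, so $g_*=\mathrm{id}$, and $g=1$ by Lemma \ref{lem:faithful}.

\smallskip
\noindent{\em Failure of surjectivity.} By Lemmas \ref{lem:lifts} and \ref{lem:dual}(2), some $\tau\in\Map(\wt\Sigma,\tilde z)$ satisfies $\tau_*(y^2)=x^2y^2$. If $\tau=\phi(g)$, then $x^2y^2=g_*(y)^2$ is a square in $F$, and hence in the retract $\langle x,y\rangle$. But the cyclically reduced word $xxyy$ is not a word repeated twice, so it is not a square in the free group on $x,y$.

\smallskip
\noindent{\em From pseudo-Anosov to multitwist.} Let $b=P_y^2(a)$, and set
\[f=t_at_b^{-1}=t\,P_y^2\,t^{-1}P_y^{-2}.\]
By \eqref{eq:push} and \eqref{eq:t}, the automorphism $f_*$ is conjugation by
\[t_*(y^2)\,y^{-2}=xyxy^{-1}=w.\]
If $i(a,b)=0$, then $t$ commutes with $f$, and so $t_*(w)=w$. This is false, since $t_*(w)=x^2yxy^{-1}x^{-1}$ is a different reduced word. By Theorem \ref{thm:thurston}, $f$ is therefore a partial pseudo-Anosov.

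On the other hand, $w$ lifts to a simple loop $\tilde w$ by Lemma \ref{lem:lifts}. Both $\phi(f)$ and $P_{\tilde w}$ act on $H$ as conjugation by $w$. By Lemma \ref{lem:faithful}, applied to $\wt\Sigma$, we conclude that $\phi(f)$ is the multitwist $P_{\tilde w}=t_{\tilde w'}t_{\tilde w''}^{-1}$.
\end{proof}

Once we know that $\wt\Sigma$ is homeomorphic to $\Sigma$, we can choose a homeomorphism taking $\tilde z$ to $z$ and regard $\phi$ as an endomorphism of $\Map(\Sigma,z)=\Map(S)$. Proposition \ref{prop:phi} then gives parts (1) and (3) of Theorem \ref{thm:main}. By Section \ref{sec:mcg}, part (2) follows if $\phi(t)$, or each of its non-trivial powers, has no compactly supported representative on $\wt\Sigma$. We check these two points for each surface in turn.

\subsection{The torus minus a Cantor set}\label{sec:torus}

\begin{proof}[Proof of Theorem \ref{thm:main} for the torus]
Here $p$ has degree four, so $\wt M$ is a torus and $\wt C=p^{-1}(C)$ is a Cantor set. By the classification of surfaces, $\wt\Sigma=\wt M\sm\wt C$ is homeomorphic to $\Sigma$.

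Suppose that $\phi(t)$ has a compactly supported representative. Then it fixes every end of $\wt\Sigma$, which means that $\tilde t$ fixes $\wt C$ pointwise. By \eqref{eq:t}, the lift $\tilde t$ conjugates the deck transformation $\bar y$ to $\bar x+\bar y$. For $e\in\wt C$ we obtain
\[\bar y\cdot e=\tilde t(\bar y\cdot e)=(\bar x+\bar y)\cdot\tilde t(e)=(\bar x+\bar y)\cdot e.\]
This is impossible, because $G$ acts freely on $\wt M$ and $\bar x\neq0$.
\end{proof}

\subsection{The Loch Ness Monster}\label{sec:monster}
Now $\Sigma=M$, and $G$ is infinite. Since $G$ acts properly discontinuously, any compact subset of $\wt\Sigma$ has a translate that misses any other given compact subset.

\begin{prop}\label{prop:monster}
The surface $\wt\Sigma$ has infinite genus and one end.
\end{prop}

\begin{proof}
A regular neighborhood of the dual pair in Lemma \ref{lem:lifts} is a one-holed torus. It has infinitely many pairwise disjoint translates, so the genus is infinite.

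Let $K\subset\Sigma$ be a compact subsurface with connected boundary and with $z$ in its interior. Put $U=\Sigma\sm\inte K$, and let $A,B\le G$ be the images of $\pi_1(K)$ and $\pi_1(U)$. Then $A$ is finite, and $A+B=G$ by van Kampen's theorem. Identify the fibre over a point of $\partial K$ with $G$. The components of $p^{-1}(K)$ meet this fibre in the cosets of $A$, so they are compact and infinite in number. Those of $p^{-1}(U)$ meet it in the cosets of $B$. Because $A+B=G$, each coset of $A$ intersects each coset of $B$. Thus \emph{every component of $p^{-1}(K)$ meets every component of $p^{-1}(U)$}.

Let $\wt K$ be the component of $p^{-1}(K)$ containing $\tilde z$. The set $\wt\Sigma\sm\inte\wt K$ is the union of $p^{-1}(U)$ with the remaining components of $p^{-1}(K)$, so it is connected. Finally, $\Sigma$ is exhausted by subsurfaces such as $K$. The corresponding compact subsurfaces $\wt K$ exhaust $\wt\Sigma$, since any path starting at $\tilde z$ projects into the interior of some $K$. Hence $\wt\Sigma$ has one end.
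\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for the Loch Ness Monster]
By Proposition \ref{prop:monster} and the classification of surfaces, $\wt\Sigma$ is homeomorphic to $\Sigma$.

Suppose that $\phi(t)^n$ has a compactly supported representative. Some translate $\gamma$ of the closed lift of $y^2$ misses the support, and so $\tilde t^{\,n}(\gamma)$ is freely homotopic to $\gamma$. Projecting to $\Sigma$, we see that $t^n_*(y^2)=(x^ny)^2$ is freely homotopic to $y^2$. Therefore $2n[x]=0$ in $H_1(\Sigma;\ZZ)$. Taking the algebraic intersection number with $[y]$ gives $n=0$.
\end{proof}

\end{document}
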